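\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Stab}{Stab}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\p}[1]{\bigskip \noindent \emph{#1}.}

\title[Homomorphisms of commutator subgroups of braid groups]{A short classification of homomorphisms of commutator subgroups of braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kordek and Margalit proved for $n \geq 7$ that every nontrivial homomorphism from the commutator subgroup of the $n$-strand braid group to the $n$-strand braid group is the restriction of an automorphism. We give a short proof. It treats all $n \geq 5$ at once, and it also shows that there are no nontrivial homomorphisms to braid groups on fewer strands. The main tool is an argument of Artin about permutations, which we apply to canonical reduction systems.
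\end{abstract}

\maketitle

\section{Introduction}

Write $B_n$ for the braid group on $n$ strands and $B_n'$ for its commutator subgroup. Two homomorphisms $B_n' \to B_n$ are called \emph{equivalent} if they differ by post-composition with an automorphism of $B_n$. Our purpose is to give a short proof of the following theorem.

\begin{theorem}\label{thm:main}
Suppose that $n \geq 5$, that $m \leq n$, and that $\rho : B_n' \to B_m$ is a nontrivial homomorphism. Then $m=n$ and $\rho$ is equivalent to the inclusion.
\end{theorem}

The case $m = n \geq 7$ is the main theorem of Kordek--Margalit \cite{km}. It answers four questions of Lin, the strongest of which asks whether all nontrivial endomorphisms of $B_n'$ come from automorphisms of $B_n$.

\p{Prior results} The statement of Theorem~\ref{thm:main} is known. The case $m<n$ is due to Lin \cite[Theorem A]{lin}. The proof of Kordek--Margalit rests on a classification of totally symmetric multicurves and of certain totally symmetric subsets of $B_n$. This determines $\rho$ on the elements $\sigma_1\sigma_i^{-1}$ with $i$ odd, and separate arguments then handle $i=2$, $i=4$, and even $i \geq 6$.

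Chen--Kordek--Margalit \cite{ckm} gave a second proof for $n \geq 7$, as a consequence of their classification of homomorphisms $B_n \to B_{2n}$. Orevkov, who had earlier computed the automorphism group of $B_n'$ \cite{orevkov1}, settled the cases $n=5,6$ in \cite{orevkov2}. His proof starts from the first part of the Kordek--Margalit argument, and adds Lin's theorems on maps to symmetric groups, some representation theory, and (for $n=5$) Garside theory. None of these results is used here.

\p{Main tool: actions on small sets} A half-twist $H_a$ does not lie in $B_n'$, but a power of it does after multiplication by a central element. Let $\Gamma_a$ be the canonical reduction system of the image of that product under $\rho$. The stabilizer of $a$ contains a copy of $B_{n-2}$, and it permutes the curves in $\Gamma_a$ that surround a given number of marked points. There are at most $n/2$ such curves, and Bertrand's postulate severely restricts actions on so small a set. We deduce that, when $a$ and $b$ are disjoint, the curves common to $\Gamma_a$ and $\Gamma_b$ form a set invariant under all of $\rho(B_n')$. Such a set must be empty, and then a count of marked points shows that $\Gamma_a$ is a single curve. This replaces the theory of totally symmetric sets. Since we work with all half-twists at once, no generator needs separate treatment.

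Several ingredients are borrowed. The argument with a prime is from Artin \cite{artin} (see also \cite{lin}), who applied it to the cycles of a permutation. The central correction of a power of a half-twist, the study of its image through canonical reduction systems, and the use of crushing maps are from \cite{km}. Castel \cite{castel} had earlier studied the reduction systems of the images of the generators for homomorphisms defined on $B_n$, and induction on the number of strands in the target appears in \cite{ckm}. The count of marked points and the final passage from braid relations to a chain of arcs follow Bell--Margalit \cite{bm}.

\p{Outline of the paper} Section~\ref{sec:small} contains two elementary lemmas about $B_n'$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:castel} records the consequence for endomorphisms of $B_n$.

\section{Actions on small sets}\label{sec:small}

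After fixing notation, we give generators for $B_n'$ (Lemma~\ref{lem:gen}) and prove the form of Artin's argument that we need (Lemma~\ref{lem:small}). Throughout the paper $n \geq 5$ and $N = \lfloor n/2 \rfloor$.

\p{Curves and half-twists} We regard $B_m$ as the mapping class group of a disk $D_m$ with $m$ marked points. A \emph{$k$-curve} is the isotopy class of a simple closed curve surrounding $k$ marked points, where $2 \leq k \leq m-1$. Two curves are \emph{disjoint} if they are distinct and have disjoint representatives. A \emph{multicurve} is a set of pairwise disjoint curves. Disjoint $k$-curves cannot be nested, so
\begin{equation}\label{eq:count}
\text{a multicurve in $D_m$ contains at most $m/k$ curves that are $k$-curves.}
\end{equation}

A $2$-curve $a$ surrounds an arc joining two marked points, and it determines a half-twist $H_a$. Two $2$-curves are \emph{adjacent} if their arcs can be chosen to meet exactly in one common endpoint. The standard generators of $B_n$ are $\sigma_i = H_{a_i}$ for $1 \leq i \leq n-1$. The subgroup $B_n'$ consists of the braids with exponent sum $0$.

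A \emph{triple} is an ordered triple $(a,b,b')$ of $2$-curves in $D_n$ such that $b$ and $b'$ are adjacent and both are disjoint from $a$. Since $n \geq 5$, every adjacent pair $(b,b')$ is part of a triple. We will repeatedly use that
\begin{equation}\label{eq:trans}
\begin{gathered}
\text{$B_n'$ acts transitively on $2$-curves,}\\
\text{on ordered pairs of disjoint $2$-curves, and on triples.}
\end{gathered}
\end{equation}
For $B_n$ this is the change of coordinates principle \cite[Section 1.3]{primer}. To pass to $B_n'$, note that the half-twist about the first curve fixes the whole configuration, so a power of it can be used to correct the exponent sum.

\p{Generators} The following lemma is well known; see \cite{lin}.

\begin{lemma}\label{lem:gen}
The elements $\sigma_i\sigma_{i+1}^{-1}$ with $1 \leq i \leq n-2$ generate $B_n'$, and none of them lies in the kernel of a nontrivial homomorphism defined on $B_n'$.
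\end{lemma}

\begin{proof}
The subgroup $K \leqslant B_n'$ generated by these elements is also generated by the $\sigma_1\sigma_j^{-1}$. For $j \geq 3$ the element $\sigma_1\sigma_j^{-1}$ commutes with $\sigma_1$. Since $\sigma_4$ commutes with $\sigma_1$ and $\sigma_2$, conjugating $\sigma_1\sigma_2^{-1}$ by $\sigma_1^{\pm 1}$ is the same as conjugating it by $(\sigma_1\sigma_4^{-1})^{\pm 1} \in K$. Hence $K$ is normal in $\langle K,\sigma_1 \rangle = B_n$. The quotient is cyclic, so $K = B_n'$. The second statement follows because the given generators are conjugate in $B_n'$, by \eqref{eq:trans}.
\end{proof}

\p{Artin's argument} Bertrand's postulate says that for each integer $x \geq 1$ there is a prime $p$ with $x < p \leq 2x$ \cite[Theorem 418]{hw}.

\begin{lemma}\label{lem:small}
Let $(a,b,b')$ be a triple. If $\Stab_{B_n'}(a)$ acts on a set $\Omega$ with fewer than $N$ elements, then $H_bH_{b'}^{-1}$ acts trivially.
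\end{lemma}

\begin{proof}
By \eqref{eq:trans} we may take $(a,b,b') = (a_1,a_3,a_4)$. There is nothing to prove if $N=2$. Otherwise there is a prime $p$ with $3 \leq N \leq p \leq 2N-2 \leq n-2$. The elements $s_i = \sigma_{i+2}\sigma_1^{-1}$ with $1 \leq i \leq p-1$ lie in $\Stab_{B_n'}(a_1)$ and satisfy the defining relations of $B_p$. So if $\delta = s_1 \cdots s_{p-1}$, then $\delta s_1 \delta^{-1} = s_2$, and $\delta^p$ commutes with $s_1$.

Since $|\Omega| < p$, the permutation induced by $\delta$ has order prime to $p$. It is therefore a power of the permutation induced by $\delta^p$, and so it commutes with the one induced by $s_1$. Thus $s_1$ and $s_2$ induce the same permutation, and $s_1s_2^{-1} = \sigma_3\sigma_4^{-1}$ acts trivially.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Besides the fact that braid groups are torsion-free, the proof uses four standard facts, which we state first.

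\begin{enumerate}[label=(\Alph*),itemsep=.5em]
\item \emph{Crushing} (see \cite[Section 3.6]{primer} and \cite[Section 5]{gmw}). Let $M$ be a multicurve in $D_m$ consisting of $q \geq 1$ curves, all of them $k$-curves. Crushing the disks they bound to marked points gives a homomorphism $\Pi : \Stab_{B_m}(M) \to B_{m-q(k-1)}$. Its kernel is the group $(B_k)^q$ of braids supported in those disks.

\item \emph{Canonical reduction systems} (\cite{blm}, \cite[Chapter 13]{primer}). Each $f \in B_m$ has an associated multicurve $\Gamma(f)$, possibly empty, and $\Gamma(gfg^{-1}) = g(\Gamma(f))$. If $f$ and $g$ commute, then $\Gamma(f) \cup \Gamma(g)$ is a multicurve. Some positive power of $f$ preserves each piece of $D_m$ cut along $\Gamma(f)$, and is either trivial or pseudo-Anosov on each piece. If it is trivial on every piece, then it is a central element times a product of powers of Dehn twists about the curves of $\Gamma(f)$.

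\item \emph{Centralizers} \cite[Proposition 4.1]{gmw}. The centralizer in $B_m$ of a pseudo-Anosov braid is abelian.

\item \emph{Braid relations} \cite[Lemma 4.9]{bm}. Let $c$ and $d$ be distinct $2$-curves in $D_m$ with $m \geq 4$, and let $u \neq 0$. If $H_c^uH_d^uH_c^u = H_d^uH_c^uH_d^u$, then $u = \pm 1$ and $c$ is adjacent to $d$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m$ be the least integer for which there is a nontrivial homomorphism $B_n' \to B_m$, so that $m \leq n$. Let $\rho$ be any such homomorphism. It suffices to show that $m=n$ and that $\rho$ is equivalent to the inclusion.

Let $z \in B_n$ be the full twist, which is central and has exponent sum $e = n(n-1)$. For each $2$-curve $a$ in $D_n$, set
\[
t_a = \rho(H_a^e z^{-1}) \qquad \text{and} \qquad \Gamma_a = \Gamma(t_a).
\]
For $g \in B_n'$ we have
\begin{equation}\label{eq:equiv}
t_{g(a)} = \rho(g)\,t_a\,\rho(g)^{-1} \qquad \text{and} \qquad \Gamma_{g(a)} = \rho(g)(\Gamma_a).
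\end{equation}
In particular, by \eqref{eq:trans}, the $t_a$ are all conjugate. If $a$ and $b$ are disjoint, then $t_a$ and $t_b$ commute, $\Gamma_a \cup \Gamma_b$ is a multicurve, and
\begin{equation}\label{eq:power}
\rho(H_aH_b^{-1})^{er} = t_a^r\,t_b^{-r} \quad \text{for all } r \in \Z.
\end{equation}
The argument has five steps.

\bigskip

\noindent \emph{Step 1. Each $\Gamma_a$ is nonempty.}

\medskip

Suppose not. By (B), some positive power $t_{a_1}^r$ is central or pseudo-Anosov. Let $s = \rho(\sigma_3\sigma_1^{-1})$ and $s' = \rho(\sigma_4\sigma_1^{-1})$. These commute with $t_{a_1}$ and satisfy $ss's = s'ss'$.

If $t_{a_1}^r$ is pseudo-Anosov, then $s$ and $s'$ commute by (C), and so $s=s'$. If $t_{a_1}^r$ is central, then it equals its conjugates $t_{a_3}^r$ and $t_{a_4}^r$. By \eqref{eq:power} both $s$ and $s'$ then have finite order, and so $s=s'=1$. In either case $\rho(\sigma_3\sigma_4^{-1}) = 1$, contrary to Lemma~\ref{lem:gen}.

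\bigskip

\noindent \emph{Step 2. If $a$ and $b$ are disjoint, then no curve belongs to both $\Gamma_a$ and $\Gamma_b$.}

\medskip

By \eqref{eq:trans} and \eqref{eq:equiv} we may take $(a,b) = (a_1,a_4)$. Fix $k$, let $M_1$ and $M_4$ be the sets of $k$-curves in $\Gamma_{a_1}$ and $\Gamma_{a_4}$, and let $M$ be the set of curves belonging to both. We must show that $M$ is empty.

We claim that $\rho(B_n')$ preserves $M$. By Lemma~\ref{lem:gen}, the group $B_n'$ is generated by
\[
\sigma_1\sigma_4^{-1}, \qquad \sigma_1\sigma_2^{-1}, \qquad \sigma_i\sigma_{i+1}^{-1} \quad (3 \leq i \leq n-2),
\]
since the missing generator $\sigma_2\sigma_3^{-1}$ equals $(\sigma_1\sigma_2^{-1})^{-1}(\sigma_1\sigma_4^{-1})(\sigma_3\sigma_4^{-1})^{-1}$. By \eqref{eq:equiv}, the image of the first element preserves both $M_1$ and $M_4$, and hence $M$. The image of the second preserves $M_4$, and the images of the others preserve $M_1$. This proves the claim when $M_1=M_4$.

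Suppose that $M_1 \neq M_4$. These sets have the same cardinality, and by \eqref{eq:count} their union has at most $N$ elements. So each has fewer than $N$ elements. We apply Lemma~\ref{lem:small} to the triples $(a_4,a_1,a_2)$ and $(a_1,a_i,a_{i+1})$. It says that $\rho(\sigma_1\sigma_2^{-1})$ fixes every curve of $M_4$, and that $\rho(\sigma_i\sigma_{i+1}^{-1})$ fixes every curve of $M_1$ for $i \geq 3$. These elements therefore preserve $M$, and the claim follows.

If $M$ were nonempty, we could form the map $\Pi$ of (A). By the minimality of $m$, the composition $\Pi \circ \rho$ would be trivial, so $\rho$ would take values in a product of copies of $B_k$. As $k<m$, minimality would then force $\rho$ to be trivial. Hence $M$ is empty.

\bigskip

\noindent \emph{Step 3. Each $\Gamma_a$ consists of a single $2$-curve.}

\medskip

Suppose that exactly $q \geq 1$ of the curves in $\Gamma_a$ are $k$-curves. The same is then true for each of $\Gamma_{a_1}, \Gamma_{a_3}, \dots, \Gamma_{a_{2N-1}}$. The union of these $N$ sets is a multicurve, and by Step 2 it contains $Nq$ different $k$-curves. By \eqref{eq:count},
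\[
Nqk \leq m \leq 2N+1 < 3N.
\]
So $q=1$ and $k=2$. Together with Step 1, this completes the step, and it also shows that $m \geq 4$.

We write $\Gamma_a = \{\hat a\}$. By Step 2, if $a$ and $b$ are disjoint, then so are $\hat a$ and $\hat b$.

\bigskip

\noindent \emph{Step 4. There is an integer $u$ such that $\rho(H_aH_b^{-1}) = H_{\hat a}^{u}H_{\hat b}^{-u}$ for all disjoint $2$-curves $a$ and $b$.}

\medskip

By \eqref{eq:trans} and \eqref{eq:equiv} it is enough to treat one pair $(a,b)$. We apply (B) to $t_a$. The piece inside $\hat a$ is a disk with two marked points, which supports no pseudo-Anosov map. The piece outside $\hat a$ contains the essential curve $\hat b$, which $t_a$ fixes because it commutes with $t_b$. So neither piece is pseudo-Anosov, and $t_a^r = H_{\hat a}^j w$ for some $r > 0$, some $j \in \Z$, and some central $w$. Conjugating gives $t_b^r = H_{\hat b}^j w$.

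Let $x = \rho(H_aH_b^{-1})$. By \eqref{eq:equiv} the braid $x$ fixes $\hat a$ and $\hat b$, and by \eqref{eq:power} we have
\[
x^{er} = H_{\hat a}^jH_{\hat b}^{-j}.
\]
The crushing map $\Pi$ for $\{\hat a,\hat b\}$ has kernel $\langle H_{\hat a}, H_{\hat b} \rangle \cong \Z^2$. Thus $\Pi(x)$ has finite order, and so it is trivial. This means that $x = H_{\hat a}^uH_{\hat b}^v$ for some $u$ and $v$, and the displayed equation gives $v=-u$.

\bigskip

\noindent \emph{Step 5. We have $m=n$, and $\rho$ is the restriction of an automorphism of $B_n$.}

\medskip

Let $h_i = H_{\hat a_i}^u$. Given $1 \leq i \leq n-2$, choose a $2$-curve $b$ disjoint from $a_i$ and $a_{i+1}$, and let $h = H_{\hat b}^u$. The elements $\sigma_iH_b^{-1}$ and $\sigma_{i+1}H_b^{-1}$ satisfy the braid relation, and by Step 4 their images are $h_ih^{-1}$ and $h_{i+1}h^{-1}$. Since $h$ commutes with $h_i$ and $h_{i+1}$, we obtain
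\[
h_ih_{i+1}h_i = h_{i+1}h_ih_{i+1} \qquad \text{and} \qquad \rho(\sigma_i\sigma_{i+1}^{-1}) = h_ih_{i+1}^{-1}.
\]
The last element is nontrivial by Lemma~\ref{lem:gen}, so $u \neq 0$ and $\hat a_i \neq \hat a_{i+1}$. By (D), we have $u = \pm 1$ and $\hat a_i$ is adjacent to $\hat a_{i+1}$.

We also know that $\hat a_i$ and $\hat a_j$ are disjoint when $|i-j| \geq 2$. So the arcs of $\hat a_1,\dots,\hat a_{n-1}$, placed in minimal position, form an embedded path through $n$ marked points. It follows that $m=n$. By the change of coordinates principle there is a $g \in B_n$ with $g(a_i) = \hat a_i$ for all $i$. The automorphism of $B_n$ given by $\sigma_i \mapsto g\sigma_i^ug^{-1} = h_i$ agrees with $\rho$ on each $\sigma_i\sigma_{i+1}^{-1}$. By Lemma~\ref{lem:gen} it agrees with $\rho$ on all of $B_n'$.
\end{proof}

\section{Endomorphisms of braid groups}\label{sec:castel}

As in \cite[Section 4]{km}, Theorem~\ref{thm:main} yields the classification of endomorphisms of $B_n$. This is due to Castel \cite{castel} for $n \geq 6$; for $n=5$ see \cite{ckm,orevkov2}.

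\begin{theorem}
Let $n \geq 5$, and let $\phi$ be an endomorphism of $B_n$ with non-cyclic image. Then there are an automorphism $\alpha$ of $B_n$ and an integer $k$ such that $\alpha(\phi(\sigma_i)) = \sigma_iz^k$ for all $i$.
\end{theorem}

\begin{proof}
The restriction of $\phi$ to $B_n'$ is nontrivial, so by Theorem~\ref{thm:main} we may assume that it is the inclusion. For $g \in B_n$ and $x \in B_n'$ we then have $\phi(g)x\phi(g)^{-1} = gxg^{-1}$. So $g^{-1}\phi(g)$ commutes with every $\sigma_i^ez^{-1}$. It therefore fixes every $a_i$, and hence is central. Thus $\phi(\sigma_i) = \sigma_iz^{k_i}$ for some integers $k_i$, and these are all equal because $\phi$ fixes each $\sigma_i\sigma_{i+1}^{-1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{artin} E.~Artin, \emph{Braids and permutations}, Ann. of Math. (2) \textbf{48} (1947), 643--649.

\bibitem{bm} R.~W. Bell and D.~Margalit, \emph{Braid groups and the co-Hopfian property}, J. Algebra \textbf{303} (2006), 275--294.

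\bibitem{blm} J.~S. Birman, A.~Lubotzky, and J.~McCarthy, \emph{Abelian and solvable subgroups of the mapping class groups}, Duke Math. J. \textbf{50} (1983), 1107--1120.

\bibitem{castel} F.~Castel, \emph{Geometric representations of the braid groups}, Ast\'erisque \textbf{378} (2016).

\bibitem{ckm} L.~Chen, K.~Kordek, and D.~Margalit, \emph{Homomorphisms between braid groups}, arXiv:1910.00712.

\bibitem{primer} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{gmw} J.~Gonz\'alez-Meneses and B.~Wiest, \emph{On the structure of the centralizer of a braid}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004), 729--757.

\bibitem{hw} G.~H. Hardy and E.~M. Wright, \emph{An introduction to the theory of numbers}, 5th ed., Oxford University Press, 1979.

\bibitem{km} K.~Kordek and D.~Margalit, \emph{Homomorphisms of commutator subgroups of braid groups}, Bull. Lond. Math. Soc. \textbf{54} (2022), 95--111; arXiv:1910.06941.

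\bibitem{lin} V.~Lin, \emph{Braids and permutations}, arXiv:math/0404528.

\bibitem{orevkov1} S.~Yu. Orevkov, \emph{Automorphism group of the commutator subgroup of the braid group}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{26} (2017), 1137--1161.

\bibitem{orevkov2} S.~Yu. Orevkov, \emph{Homomorphisms of commutator subgroups of braid groups with small number of strings}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{33} (2024), 105--121.

\end{thebibliography}

\end{document}
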